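\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbf{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tH}{\tilde H}
\newcommand{\p}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of scattering for the nonlinear Schr\"odinger
equation on Schwarzschild manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of \L aba and Soffer on the existence
and completeness of wave operators for the radial defocusing Schr\"odinger
equation outside a Schwarzschild black hole. Local decay is obtained by
completing one square. It makes the pseudoconformal energy integrable in
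time, and completeness follows from this without any dispersive estimate.
The argument gives completeness for all powers $p>3$, whereas the original
statement requires $p>4$.
\end{abstract}

\section{Introduction}

The exterior of a Schwarzschild black hole of mass $M>0$ is the manifold
$\R\times(2M,\infty)\times S^2$ with the metric
\[
\Big(1-\frac{2M}{r}\Big)(dt^2-dx^2)-r^2d\omega^2,
\qquad x=r+2M\log(r-2M).
\]
The Regge--Wheeler coordinate $x$, often written $r_*$, ranges over $\R$.
We study radial solutions of
\begin{equation}\label{nls}
i\p_tu=Hu+\lambda|u|^{p-1}u,\qquad H=-r^{-2}\p_x\,r^2\p_x,\qquad\lambda>0.
\end{equation}

The scattering theory of (\ref{nls}) is due to \L aba and Soffer
\cite[Theorem 7.2]{LS}. Their theorem asserts that the wave operators exist
for $p>\frac12(3+\sqrt{17})$, and that for $p>4$ every solution with finite
energy and variance approaches a linear solution in $L^2$. Their route to
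completeness passes through a dilation identity, weighted local decay,
pseudoconformal bounds with a loss of $t^\epsilon$, decay in $L^\infty$,
and Weder's dispersive estimate \cite{W}. This gives convergence in some
$L^q$, which must then be upgraded to convergence in $L^2$. Blue and Soffer
\cite{BS1} later reported an error in the local decay computation. They
repaired it with a rescaled multiplier suggested by Sterbenz
(cf.\ \cite{BSt}) and auxiliary Hardy and trace inequalities, stating the
corrected estimate for $p$ from $3$ to slightly above $4$.

For the defocusing equation on the line without a potential, Tsutsumi and
Yajima \cite{TY} proved $L^2$ scattering for such data when $p>3$, and this
range is sharp \cite{B}. Their theorem has been strengthened to convergence
in $H^1$ \cite{BGTV}, and its planar version extended to the scale-invariant
Aharonov--Bohm potential \cite{FGLV}. For a repulsive potential on the line
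and $p>5$, see \cite{La}.

In this paper we prove both parts of the \L aba--Soffer theorem, the second
for all $p>3$. The proof of completeness has three steps.
\begin{enumerate}
\item We take as Morawetz multiplier a primitive of the effective potential.
The linear terms then form an exact sum of two squares, and the nonlinear
term is positive for every $p$.
\item The error in the pseudoconformal identity has a good sign outside a
bounded interval. By the first step, the pseudoconformal energy is therefore
integrable in time.
\item Integrability of this energy implies directly that the pseudoconformal
transform of the solution is Cauchy in $L^2$.
\end{enumerate}
No $L^q$ decay or spectral theory is used in these steps. No weak limit is
taken either, so the possibility of losing mass in the limit does not arise.
The linear dispersive estimate, also quoted in \cite{LS}, is needed only
for the existence of wave operators, where the hypothesis involves an
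$L^{q'}$ norm.

Several ingredients are borrowed. The pseudoconformal identity goes back to
\cite{GV}, and the use of local decay to control its error is from
\cite{LS}. The sign of the potential's contribution at infinity is exploited
for the wave equation in \cite{BSt,BS2}. Up to a factor and an additive
constant, our multiplier is the function $-r^{-2}$ used by Dafermos and
Rodnianski \cite{DR} for spherically symmetric waves; the choice of the
constant produces the two squares. The third step adapts the idea of
\cite{TY} of testing the transformed equation against the solution at a
fixed time, with a cutoff added to accommodate the potential. For the
existence of wave operators we combine Strauss's $L^{p+1}$ estimate \cite{S}
with a compactness argument, as in \cite{N}.

Section \ref{pre} reduces the problem to the line and collects standard
facts. The first step occupies Section \ref{dec} and the other two Section
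\ref{conf}. The theorem is stated and proved in Section \ref{sc}.

\section{Preliminaries}\label{pre}

We assume $p>3$ throughout. A prime denotes a derivative in the space
variable, $\psi_t$ means $\psi(t,\cdot)$, and $\langle\cdot,\cdot\rangle$ is
the inner product of $L^2(\R)$. All constants may depend on $M,\lambda,p$.

Put $z=2M/r\in(0,1)$, so that $r'=1-z$. The substitution $\psi=ru$ turns
(\ref{nls}) into
\begin{equation}\label{eq}
i\p_t\psi=\tH\psi+F(\psi),\qquad \tH=-\p_x^2+V,\qquad
F(\psi)=w|\psi|^{p-1}\psi,
\end{equation}
where
\[
V=\frac{r''}{r}=\frac{2M}{r^3}(1-z),\qquad w=\lambda r^{1-p}.
\]
Both coefficients are positive and bounded, with bounded derivatives of all
orders, and
\begin{equation}\label{logder}
\frac{V'}{V}=-\frac{3-4z}{r},\qquad \frac{w'}{w}=-(p-1)\frac{1-z}{r}.
\end{equation}
As $x\to+\infty$ we have $r/x\to1$, and as $x\to-\infty$ we have $z\to1$
exponentially fast. Hence $xV'/V$ tends to $-3$ and $-\infty$ respectively,
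while $xw'/w$ tends to $1-p$ and $0$. Set $a=(p-1)/2$ and fix $\nu$ with
\[
1<\nu<\min(2,a),
\]
which is possible because $p>3$. By the limits just computed, we may fix
$R>0$ such that
\begin{equation}\label{sign}
xV'+2V\le0,\qquad xw'-(a-\nu)w\le0\qquad\text{for }|x|\ge R.
\end{equation}

Let $\X=\{f\in H^1(\R):xf\in L^2\}$; this is the space of data in \cite{LS}.
To justify computations we use its dense subspace
$\X_2=\{f:x^j\p_x^kf\in L^2\text{ for }j+k\le2\}$. The following facts are
standard (cf.\ \cite{C}).

\begin{proposition}\label{gwp}
Let $Y$ be $H^1$, $\X$ or $\X_2$. For $\psi_0\in Y$, equation (\ref{eq}) has
a solution $\psi\in C(\R;Y)$, which depends continuously on $\psi_0$ on
bounded time intervals and is unique among solutions bounded in $H^1$. Its
$L^2$ norm is conserved, and
\begin{equation}\label{H1}
\sup_t\big(\|\psi_t\|_{H^1}+\|\psi_t\|_\infty\big)\le C(\|\psi_0\|_{H^1}).
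\end{equation}
\end{proposition}

\begin{proof}
The group $e^{it\p_x^2}$ is strongly continuous on $Y$. Since
$H^1\subset L^\infty$ and $p>3$, the map $G(f)=Vf+F(f)$ is Lipschitz on
bounded subsets of $Y$, and $\|G(f)\|_Y\le C(\|f\|_{H^1})\|f\|_Y$. Picard
iteration and Gronwall's inequality give a solution in $Y$, continuous in the
data, for as long as its $H^1$ norm stays bounded. Conservation of
$\|\psi_t\|_2$ and of
\[
\int\Big(|\psi'|^2+V|\psi|^2+\frac{2}{p+1}w|\psi|^{p+1}\Big)dx
\]
follows by differentiation for data in $\X_2$, and by density in general.
This gives (\ref{H1}) and global existence. Uniqueness holds because $G$ is
Lipschitz for the $L^2$ norm on bounded subsets of $H^1$.
\end{proof}

\section{Local decay}\label{dec}

\begin{proposition}\label{local}
If $\psi$ solves (\ref{eq}) with $\psi_0\in H^1$, then
\[
\int_{-\infty}^\infty\int_{-R}^R|\psi|^2\,dx\,dt\le C(\|\psi_0\|_{H^1}).
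\]
\end{proposition}

\begin{proof}
By Proposition \ref{gwp} we may assume that $\psi_0\in\X_2$. Let
\[
g=\frac{9}{64M}-\frac{M}{r^2}=\frac{(3-4z)(3+4z)}{64M},
\qquad \Gamma(t)=\int g\,\Im(\bar\psi\psi')\,dx.
\]
Then $g$ is bounded, $g'=V$, and $r^2g$ is increasing. Write
$W=V+\lambda|u|^{p-1}$, where $u=\psi/r$. From (\ref{eq}) and integration by
parts,
\begin{align*}
\frac{d\Gamma}{dt}
&=\Re\int(-\bar\psi''+W\bar\psi)(2g\psi'+g'\psi)\,dx\\
&=\int\Big(2g'|\psi'|^2+g''\Re(\bar\psi\psi')-gW'|\psi|^2\Big)dx.
\end{align*}
The nonlinear part of $W$ contributes
\[
-\lambda\int r^2g\,|u|^2\big(|u|^{p-1}\big)'dx
=\lambda\,\frac{p-1}{p+1}\int(r^2g)'\,|u|^{p+1}dx\ge0.
\]
In the other terms we complete the square:
\[
2V|\psi'|^2+V'\Re(\bar\psi\psi')-gV'|\psi|^2
=2V\Big|\psi'+\frac{V'}{4V}\psi\Big|^2-V'\Big(g+\frac{V'}{8V}\Big)|\psi|^2.
\]
By (\ref{logder}) and $1/r=z/2M$,
\[
g+\frac{V'}{8V}=\frac{(3-4z)(3+4z)-4z(3-4z)}{64M}=\frac{3(3-4z)}{64M}.
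\]
Since $-V'=(3-4z)V/r$, we obtain, with $h=V^{1/4}\psi$,
\begin{equation}\label{squares}
\frac{d\Gamma}{dt}\ge\int V^{1/2}
\Big(2|h'|^2+\frac{3(3-4z)^2}{64Mr}\,|h|^2\Big)dx.
\end{equation}

For $x,x_1\in[-R,R]$ we have
$|h(x)|^2\le2|h(x_1)|^2+4R\int_{-R}^R|h'|^2$. Averaging in $x_1$ against the
weight $(3-4z)^2$, we see that the right side of (\ref{squares}) is at least
$c\int_{-R}^R|\psi|^2dx$ for some $c>0$. As $\Gamma$ is bounded by
(\ref{H1}), integration in $t$ finishes the proof.
\end{proof}

\section{Pseudoconformal identity}\label{conf}

For $t\ge1$ define a unitary operator on $L^2(\R)$ by
\[
(U_tf)(x)=t^{-1/2}e^{ix^2/4t}f(x/t).
\]
With $y=x/t$, differentiation gives
\begin{equation}\label{conj}
(i\p_t-\tH)\,U_t=U_t\,\big(i\p_t+t^{-2}\p_y^2-V(ty)\big).
\end{equation}

In this section $\psi$ solves (\ref{eq}) with $\psi_0\in\X$, and
$v_t=U_t^{-1}\psi_t$. Then $v$ is continuous with values in $H^1$, its $L^2$
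norm is constant, and
\begin{equation}\label{veq}
i\p_tv=-t^{-2}v''+V(ty)v+t^{-a}w(ty)|v|^{p-1}v.
\end{equation}
In particular $v$ is $C^1$ with values in $H^{-1}$. The Hamiltonian of
(\ref{veq}) is
\[
\cE_t(f)=\int\Big(t^{-2}|f'|^2+V(ty)|f|^2
+\frac{2}{p+1}\,t^{-a}w(ty)|f|^{p+1}\Big)dy,
\]
and we call $E(t)=\cE_t(v_t)\ge0$ the pseudoconformal energy.

\begin{proposition}\label{integrable}
We have $\int_1^\infty E(t)\,dt<\infty$.
\end{proposition}

\begin{proof}
Suppose first that $\psi_0\in\X_2$, so that $v$ is continuous in $H^2$ and
$C^1$ in $L^2$. By (\ref{veq}), the variation of $v_t$ contributes
$2\Re\langle i\p_tv,\p_tv\rangle=0$ to $dE/dt$. Only the coefficients of
$\cE_t$ need to be differentiated, and in the variable $x=ty$ the result is
\begin{align*}
t\frac{dE}{dt}+\nu E=\int\Big(&(\nu-2)\Big|\psi'-\frac{ix}{2t}\psi\Big|^2
+(xV'+\nu V)|\psi|^2\\
&+\frac{2}{p+1}\big(xw'-(a-\nu)w\big)|\psi|^{p+1}\Big)dx.
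\end{align*}
The first term is nonpositive. By (\ref{sign}), so are the other two for
$|x|\ge R$. Since $\psi$ is bounded,
\[
\frac{d}{dt}(tE)+(\nu-1)E\le C\int_{-R}^R|\psi|^2dx.
\]
Proposition \ref{local} now gives, for all $T\ge1$,
\[
(\nu-1)\int_1^TE(t)\,dt\le E(1)+C(\|\psi_0\|_{H^1}).
\]
This inequality extends to $\psi_0\in\X$ by continuous dependence.
\end{proof}

\begin{proposition}\label{limit}
As $t\to\infty$, $v_t$ converges in $L^2(\R)$ to a limit $v_+$.
\end{proposition}

\begin{proof}
For any fixed $f\in H^1$, the constancy of $\|v_t\|_2$, equation (\ref{veq})
and Young's inequality give
\begin{align}
\frac{d}{dt}\|v_t-f\|_2^2&=-2\Re\langle f,\p_tv\rangle\notag\\
&\le2\int\Big(t^{-2}|f'||v'|+V(ty)|f||v|+t^{-a}w(ty)|f||v|^p\Big)dy\notag\\
&\le\cE_t(f)+pE(t).\label{dist}
\end{align}
Fix $s\ge1$ and take $f(y)=\min(1,s|y|)\,v_s(y)$. Since $V$ has a positive
lower bound on $[-1,1]$,
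\begin{equation}\label{cut}
\|v_s-f\|_2^2\le\int_{|sy|\le1}|v_s|^2dy\le CE(s).
\end{equation}
We claim that, with $C$ independent of $s$ and $t$,
\begin{equation}\label{frozen}
\cE_t(f)\le C\sigma^{-\nu}E(s),\qquad \sigma=t/s\ge1.
\end{equation}
The first term of $\cE_t(f)$ is at most
\[
2\sigma^{-2}\Big(s^{-2}\|v_s'\|_2^2+\int_{|sy|\le1}|v_s|^2dy\Big)
\le C\sigma^{-2}E(s).
\]
The other two are at most $C\sigma^{-2}E(s)$ and $C\sigma^{-a}E(s)$, by the
inequalities
\begin{equation}\label{dilate}
\min(1,x^2)\,V(\sigma x)\le C\sigma^{-2}V(x),\qquad w(\sigma x)\le Cw(x),
\end{equation}
taken at $x=sy$. To check (\ref{dilate}), note that by (\ref{sign}) the
function $x^2V$ is nonincreasing in $|x|$ on each half-line $\pm x\ge R$.
This gives the first inequality for $|x|\ge R$. It also shows that $x^2V$ is
bounded, so for $|x|\le R$ we have
$(\sigma x)^2V(\sigma x)\le C\le C'V(x)$. The second inequality holds for
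$x\ge0$ because $w$ is decreasing, and for $x\le0$ because $w$ lies between
two positive constants there. This proves (\ref{frozen}).

Integrating (\ref{dist}) from $s$ to $t$ and using (\ref{cut}),
(\ref{frozen}) and $\nu>1$, we find
\[
\sup_{t\ge s}\|v_t-f\|_2^2\le CsE(s)+p\int_s^\infty E(t)\,dt.
\]
By Proposition \ref{integrable}, the last integral tends to zero and
$\liminf_{s\to\infty}sE(s)=0$. Thus for suitable $s$ the set
$\{v_t:t\ge s\}$ lies in an arbitrarily small ball of $L^2$, which is the
Cauchy criterion.
\end{proof}

\section{Scattering theory}\label{sc}

The following is Theorem 7.2 of \cite{LS}, with the condition $p>4$ in
part (ii) relaxed to $p>3$. Complex conjugation gives the corresponding
statements for $t\to-\infty$.

\begin{theorem}\label{main}
(i) (Existence of wave operators) Let $p>\frac12(3+\sqrt{17})$ and
$q'=1+1/p$. For every $\psi_+\in H^1(\R)\cap L^{q'}(\R)$ there is
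$\psi_0\in H^1(\R)$ such that the solution of (\ref{eq}) with initial value
$\psi_0$ satisfies
\begin{equation}\label{scat}
\lim_{t\to\infty}\|\psi_t-e^{-it\tH}\psi_+\|_2=0.
\end{equation}

(ii) (Asymptotic completeness) Let $p>3$. For every $\psi_0\in\X$ there is
$\psi_+\in L^2(\R)$ such that (\ref{scat}) holds.
\end{theorem}

For part (i) only, we quote a linear estimate \cite[Theorem 1]{GS}, first
proved under stronger decay assumptions by Weder \cite{W}. Let $V$ be any
real potential with $\int(1+|x|)|V|\,dx<\infty$. Suppose that zero is not a
resonance, meaning that the solutions $f_\pm$ of $f''=Vf$ which tend to $1$
at $\pm\infty$ are linearly independent. Then
\[
\|e^{-it(-\p_x^2+V)}P_{ac}\|_{L^1\to L^\infty}\le C|t|^{-1/2},
\]
where $P_{ac}$ projects onto the absolutely continuous subspace.

Our $V$ is $O(|x|^{-3})$. It has no resonance, because $f_-=r/2M$ is
unbounded at $+\infty$. Also $P_{ac}=1$: the positive spectrum is absolutely
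continuous for every integrable potential, and $V>0$ excludes negative
spectrum and a zero eigenvalue. Interpolating with the $L^2$ bound, we get
\begin{equation}\label{disp}
\|e^{-it\tH}f\|_q\le C|t|^{-d}\|f\|_{q'},\qquad
q=p+1,\quad d=\frac{p-1}{2(p+1)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The hypothesis on $p$ says exactly that $pd>1$. The linear solution
$\phi_t=e^{-it\tH}\psi_+$ is bounded in $H^1$, and $\|\phi_t\|_q\le At^{-d}$
for some $A>0$ and all $t>0$. Let $\psi^n$ be the solution of (\ref{eq})
which equals $\phi_n$ at time $n$. By (\ref{H1}), $\psi^n_t$ is bounded in
$H^1$ uniformly in $n$ and $t\in\R$. Duhamel's formula reads
\begin{equation}\label{duh}
\psi^n_t=\phi_t+i\int_t^ne^{-i(t-s)\tH}F(\psi^n_s)\,ds.
\end{equation}

Let $m(\tau)=\max_{\tau\le t\le n}t^d\|\psi^n_t\|_q$ for $1\le\tau\le n$.
We have $\|F(f)\|_{q'}\le C\|f\|_q^p$ and
$\int_t^\infty(s-t)^{-d}s^{-pd}ds=Ct^{1-d-pd}$. Hence (\ref{disp}) and
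(\ref{duh}) give
\[
m(\tau)\le A+C_0\,\tau^{1-pd}\,m(\tau)^p,
\]
with $C_0$ independent of $n$. Choose $T\ge1$ with $C_0T^{1-pd}(2A)^p<A$,
and let $n>T$. The continuous function $m$ satisfies $m(n)\le A$ and cannot
equal $2A$ on $[T,n]$. Therefore $\|\psi^n_t\|_q\le2At^{-d}$ on $[T,n]$.
Since $\|\psi_t^n\|_2=\|\phi_t\|_2$, it follows from (\ref{duh}) that on this
interval
\begin{align}
\|\psi^n_t-\phi_t\|_2^2&=2\Re\langle\phi_t,\phi_t-\psi^n_t\rangle
\le2\int_t^n|\langle\phi_s,F(\psi^n_s)\rangle|\,ds\notag\\
&\le C\int_t^\infty s^{-(p+1)d}ds=C't^{-(p-3)/2}.\label{rate}
\end{align}

The functions $\psi^n$ are uniformly bounded in $H^1$ and, by (\ref{eq}),
uniformly Lipschitz in $t$ with values in $H^{-1}$. By interpolation and
Sobolev embedding they are uniformly bounded and equicontinuous on $\R^2$,
so a subsequence converges locally uniformly. The limit $\psi$ is bounded in
$H^1$ and solves (\ref{eq}). It is thus the solution given by Proposition
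\ref{gwp} with initial value $\psi_0\in H^1$. By Fatou's lemma,
(\ref{rate}) holds with $\psi$ in place of $\psi^n$ on the left for all
$t\ge T$. This proves (\ref{scat}).

(ii) We use Cook's argument. For $f\in C_c^\infty(\R\setminus\{0\})$,
(\ref{conj}) gives
\[
\Big\|\frac{d}{dt}\,e^{it\tH}U_tf\Big\|_2
=\|t^{-2}f''-V(ty)f\|_2=O(t^{-2}).
\]
Such $f$ are dense in $L^2$, so the unitary operators $e^{it\tH}U_t$ converge
strongly to an operator $\Omega$. By Proposition \ref{limit},
\[
e^{it\tH}\psi_t=e^{it\tH}U_tv_t\longrightarrow\Omega v_+\quad\text{in }L^2,
\]
which is (\ref{scat}) with $\psi_+=\Omega v_+$.
\end{proof}

The argument for (ii) works equally with $-\p_x^2$ in place of $\tH$. We
thus obtain the comparison with the free group made in
\cite[Corollary 7.3]{LS}, without appealing to linear asymptotic
completeness.

\begin{corollary}
If $p>3$ and $\psi_0\in\X$, there is $\phi_+\in L^2(\R)$ such that
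$\|\psi_t-e^{it\p_x^2}\phi_+\|_2\to0$ as $t\to\infty$.
\end{corollary}

We close by returning to (\ref{nls}). Up to a constant factor,
multiplication by $r$ is unitary from the radial functions in
$L^2(\R\times S^2;r^2dx\,d\omega)$ onto $L^2(\R)$, and it carries $H$ to
$\tH$. So if $p>3$ and $ru_0\in\X$, then $u_t-e^{-itH}u_+\to0$ in the former
space, where $u_+=\psi_+/r$. The profile $v_+$ describes the two scattering
channels. Indeed, $\psi_t-U_tv_+\to0$ in $L^2$, so the part of $v_+$ on $y>0$
is the wave that escapes to spatial infinity, and the part on $y<0$ is the
wave that approaches the horizon.

\begin{thebibliography}{99}

\bibitem{B} J.~E. Barab, \emph{Nonexistence of asymptotically free solutions
for a nonlinear Schr\"odinger equation}, J. Math. Phys. 25 (1984),
3270--3273.

\bibitem{BS1} P. Blue and A. Soffer, \emph{Errata for ``Global existence and
scattering for the nonlinear Schr\"odinger equation on Schwarzschild
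manifolds''} (and two other papers), arXiv:gr-qc/0608073.

\bibitem{BS2} P. Blue and A. Soffer, \emph{Improved decay rates with small
regularity loss for the wave equation about a Schwarzschild black hole},
arXiv:math/0612168.

\bibitem{BSt} P. Blue and J. Sterbenz, \emph{Uniform decay of local energy
and the semi-linear wave equation on Schwarzschild space}, Comm. Math. Phys.
268 (2006), 481--504.

\bibitem{BGTV} N. Burq, V. Georgiev, N. Tzvetkov and N. Visciglia,
\emph{$H^1$ scattering for mass-subcritical NLS with short-range
nonlinearity and initial data in $\Sigma$}, Ann. Henri Poincar\'e 24 (2023),
1355--1376.

\bibitem{C} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant
Lecture Notes 10, Amer. Math. Soc., 2003.

\bibitem{DR} M. Dafermos and I. Rodnianski, \emph{The red-shift effect and
radiation decay on black hole spacetimes}, Comm. Pure Appl. Math. 62 (2009),
859--919.

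\bibitem{FGLV} L. Fanelli, V. Georgiev, S. Lucente and N. Visciglia,
\emph{Scattering for the defocusing two-dimensional NLS with an
Aharonov--Bohm magnetic potential}, arXiv:2611.33967.

\bibitem{GV} J. Ginibre and G. Velo, \emph{On a class of nonlinear
Schr\"odinger equations. II. Scattering theory, general case}, J. Funct.
Anal. 32 (1979), 33--71.

\bibitem{GS} M. Goldberg and W. Schlag, \emph{Dispersive estimates for
Schr\"odinger operators in dimensions one and three}, Comm. Math. Phys. 251
(2004), 157--178.

\bibitem{LS} I. \L aba and A. Soffer, \emph{Global existence and scattering
for the nonlinear Schr\"odinger equation on Schwarzschild manifolds}, Helv.
Phys. Acta 72 (1999), 274--294; arXiv:math-ph/0002030.

\bibitem{La} D. Lafontaine, \emph{Scattering for NLS with a potential on the
line}, arXiv:1609.01993.

\bibitem{N} K. Nakanishi, \emph{Asymptotically-free solutions for the
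short-range nonlinear Schr\"odinger equation}, SIAM J. Math. Anal. 32 (2001),
1265--1271.

\bibitem{S} W.~A. Strauss, \emph{Nonlinear scattering theory at low energy},
J. Funct. Anal. 41 (1981), 110--133.

\bibitem{TY} Y. Tsutsumi and K. Yajima, \emph{The asymptotic behavior of
nonlinear Schr\"odinger equations}, Bull. Amer. Math. Soc. 11 (1984),
186--188.

\bibitem{W} R. Weder, \emph{$L^p$--$L^{p'}$ estimates for the Schr\"odinger
equation on the line and inverse scattering for the nonlinear Schr\"odinger
equation with a potential}, J. Funct. Anal. 170 (2000), 37--68.

\end{thebibliography}

\end{document}
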